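\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\New}{\mathrm{New}}
\newcommand{\Old}{\mathrm{Old}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\so}{\mathsf{o}}

\begin{document}

\title[Entropy classifies coded subshifts with an entropy gap]{Entropy classifies subshifts with specification and coded subshifts with an entropy gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two subshifts with specification have the same entropy if and only if they are bounded-to-one, almost invertible factors of a third subshift with specification. This extends the Adler--Marcus classification of mixing shifts of finite type to the class in Bowen's Problem 32. We also treat all coded subshifts $X_C$ whose entropy exceeds that of the subshift $L_C$ of limits of code words. Entropy and period classify these up to almost conjugacy, and entropy alone classifies them up to finite equivalence. The classification fails on the other side of Pavlov's dichotomy, where $h(X_C) = h(L_C)$, even in the critical case.
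\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Subshifts with specification, and more generally many coded subshifts, share much of the ergodic theory of shifts of finite type (\cite{bowen}, \cite{towers}, \cite{CT}, \cite{pavlov}, \cite{thomsen}). Far less is known about their topological classification. Problem 32 on Bowen's list asks for a classification of the subshifts with specification, and Deka, Kwietniak, Peng and Sabok \cite{DKPS} showed that no concrete invariants can classify them up to conjugacy.

For shifts of finite type there is a coarser classification with a very simple answer. Two irreducible shifts of finite type have a common finite-to-one extension exactly when their entropies agree (Parry \cite{parry}), and the two factor codes can be made almost invertible exactly when their periods agree as well (Adler and Marcus \cite{AM}). The purpose of this work is to prove both theorems for subshifts with specification, and to locate the boundary of their validity among coded subshifts. The classical proofs use finite integer matrices, which are unavailable here: every positive real number occurs as an entropy.

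A few definitions are needed for the statements; see Section~\ref{defs} for details. A set $C$ of code words generates the \textbf{coded subshift} $X_C$, the closure of the set of biinfinite concatenations of words in $C$. It contains the subshift
\[
L_C = \{x \ : \ \textrm{every subword of } x \textrm{ occurs inside a single word of } C\}.
\]
We say that $X$ has an \textbf{entropy gap} if $X = X_C$ for some $C$ with $h(X_C) > h(L_C)$, where $h(\varnothing) = 0$. No decipherability is required of $C$. Two subshifts are \textbf{finitely equivalent} if they are bounded-to-one factors of one subshift $Z$. They are \textbf{almost conjugate} if, in addition, $Z$ can be taken transitive and the two codes \textbf{almost invertible}, meaning that every doubly transitive point has a single preimage.

We prove three main theorems.

\begin{theorem}\label{specthm}
Two subshifts with specification have the same entropy if and only if they are bounded-to-one, almost invertible factors of a common subshift with specification.
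\end{theorem}

\begin{theorem}\label{gapthm}
Two subshifts with an entropy gap are finitely equivalent if and only if they have the same entropy. They are almost conjugate if and only if they have the same entropy and the same period.
\end{theorem}

The third theorem involves the series $f_C(\alpha) = \sum_{w \in C} e^{-\alpha |w|}$ from \cite{pavlov}.

\begin{theorem}\label{sharpthm}
If $L_C \neq X_C$ and $X_C$ is almost conjugate to a subshift with an entropy gap, then $h(X_C) > h(L_C)$. In each of the cases $f_C(h(L_C)) = 1$ and $f_C(h(L_C)) < 1$, there are uncountably many sets $C$, all with the same $f_C$, $h(L_C)$ and $h(X_C)$, such that no two of the subshifts $X_C$ are finitely equivalent.
\end{theorem}

The role of $f_C$ comes from the following result. Here \textbf{unique decomposition} means that no word is a concatenation of words of $C$ in two ways.

\begin{theorem}\label{pavthm}{\rm (\cite{pavlov}, Theorems 1.1--1.3)}
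If $f_C(h(L_C)) \leq 1$, then $h(X_C) = h(L_C)$. If $f_C(h(L_C)) > 1$ and $C$ has unique decomposition, then $h(X_C) > h(L_C)$ and $f_C(h(X_C)) = 1$.
\end{theorem}

Combining this with Theorem~\ref{gapthm} gives the following.

\begin{corollary}\label{maincor}
Among sets $C$ with unique decomposition and $f_C(h(L_C)) > 1$, the root of $f_C(\alpha) = 1$ is a complete invariant for finite equivalence of $X_C$.
\end{corollary}

The closest earlier results are these. D. Fiebig \cite{fiebig} showed that coded subshifts of equal entropy have a common coded extension of the same entropy, and that in general it cannot be made bounded-to-one. Boyle, Buzzi and G\'omez \cite{BBG} classified strongly positive recurrent countable-state Markov chains by entropy and period, up to an isomorphism defined on the points which see a certain word infinitely often in both directions. The subshifts considered here are modeled by such chains (\cite{thomsen}, \cite{towers}), but the resulting isomorphisms give no control over the remaining points, which include subshifts of positive entropy. Our contribution is a bound on the fibers over \emph{all} points, and the preservation of specification. To our knowledge, Theorem~\ref{specthm} is new even when one of the two subshifts is the full $2$-shift.

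The main theorems rest on two auxiliary results. The first describes our class without reference to code words, and the second contains the construction.

\begin{theorem}\label{aux1}
A subshift has an entropy gap if and only if it is synchronized and entropy minimal and has positive entropy.
\end{theorem}

\begin{theorem}\label{aux2}
Let $X^1, X^2$ have an entropy gap, the same entropy, and the same period. After replacing them by conjugate subshifts, there are a subshift $Z$ with an entropy gap, almost invertible one-block factor codes $\pi^i \colon Z \to X^i$, and a constant $M$ such that every word of $X^i$ is the image of at most $M$ words of $Z$. If $X^1$ and $X^2$ have specification, then $Z$ can be chosen to have specification.
\end{theorem}

\section{General definitions}\label{defs}

All subshifts are two-sided, over finite alphabets, with shift map $\sigma$. We write $\cL(X)$ for the language of $X$ and $\cL_n(X)$ for its words of length $n$. A general reference is \cite{LM}.

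\begin{definition}
The \textbf{entropy} of $X$ is $h(X) = \lim_n \frac{1}{n} \ln |\cL_n(X)| = \inf_n \frac{1}{n} \ln |\cL_n(X)|$. We call $X$ \textbf{entropy minimal} if each nonempty proper subshift has smaller entropy.
\end{definition}

\begin{definition}
A \textbf{factor code} is a continuous shift-commuting surjection between subshifts. It is \textbf{bounded-to-one} if the cardinalities of its fibers are bounded.
\end{definition}

A bounded-to-one factor code preserves the entropy of every subshift and of every invariant measure.

\begin{definition}
$X$ is \textbf{transitive} if for all $u, v \in \cL(X)$ there is $w$ with $uwv \in \cL(X)$. It has \textbf{specification} if there is $g$ such that $w$ can always be chosen of length $g$.
\end{definition}

In the latter case $w$ can be given any length which is at least $g$, by first extending $u$.

\begin{definition}
A word $s \in \cL(X)$ is \textbf{synchronizing} if $us, sv \in \cL(X)$ implies $usv \in \cL(X)$. A transitive subshift with such a word is \textbf{synchronized}.
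\end{definition}

\begin{definition}
A point of $X$ is \textbf{doubly transitive} if every word of $X$ occurs in it infinitely often on both sides. We write $D(X)$ for the set of these points; it is dense when $X$ is transitive. The \textbf{period} of a transitive $X$ is the supremum of those $p$ for which there is a continuous $\psi \colon D(X) \to \zz/p\zz$ with $\psi \circ \sigma = \psi + 1$.
\end{definition}

For a set $C$ of words, $C^*$ is the set of finite concatenations of its words, including the empty word, and $W_n(C)$ is the set of words of length $n$ which occur inside a word of $C$. By \cite[Corollary 4.3]{pavlov}, the exponential growth rate of $|W_n(C)|$ is at most $h(L_C)$. Hence
\begin{equation}\label{decay}
|W_n(C)| \lambda^{-n} \textrm{ decays exponentially whenever } \ln \lambda > h(L_C).
\end{equation}

\section{Marked codes and countable-state Markov chains}\label{marked}

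We call $C$ a \textbf{marked code} if some letters of its alphabet are designated as \textbf{marked}, and every word of $C$ begins with a marked letter and contains no other. Such a $C$ has unique decomposition. It labels the loops at one vertex of a countable graph, and the Markov chain of this graph is identified with the points of $X_C$ having infinitely many marked letters on both sides.

We call the elements of $C^*$ \textbf{nodes}, and say that $v'$ \textbf{extends} $v$ if $v' \in vC^*$. Equivalently, $v' = v$, or $v'$ begins with $v$ followed by a marked letter. A set of nodes is \textbf{prefix-free} if no member extends another. The words ``prefix'' and ``suffix'' otherwise refer to strings of letters. Note that a word of $X_C$ which begins with a marked letter and can be followed by one is a node.

\begin{lemma}\label{period}
If $C$ is a marked code, the period of $X_C$ is $p = \gcd\{|w| : w \in C\}$.
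\end{lemma}

\begin{proof}
The negative of the coordinate of any marked letter, taken modulo $p$, is a function $\psi$ as in the definition. Conversely, let $\psi$ be such a function with values in $\zz/p'\zz$. By continuity there are nodes $u, v$ such that $\psi$ is constant on the doubly transitive points which show $uv$ on $[-|u|, |v|)$. For every node $w$, the word $uvwuv$ occurs in a doubly transitive point, so $p'$ divides $|u| + |v| + |w|$. Taking $w$ empty, and then $w \in C$, shows that $p'$ divides $p$.
\end{proof}

We will need marked codes with several words of each length, all following one ray.

\begin{lemma}\label{normal}
Let $X$ be synchronized and entropy minimal, with $h(X) > 0$. Then $X$ has an entropy gap and finite period $p$. For each $q$, $X$ is conjugate to $X_C$ for a marked code $C$ with $h(L_C) < h(X_C)$ and the following property. There are a multiple $n_0$ of $p$ and a one-sided sequence $\rho$ such that, for every multiple $n > n_0$ of $p$, at least $q$ words of $C$ have length $n$ and agree with $\rho$ in their first $n - n_0$ letters.
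\end{lemma}

\begin{proof}
Let $s$ be synchronizing. Let $C_0$ consist of the words $w$ for which $ws$ lies in $\cL(X)$, begins with $s$, and contains $s$ exactly twice. These words can be concatenated freely because $s$ is synchronizing, and $X = X_{C_0}$ by transitivity. Points of $L_{C_0}$ omit $s$, so $h(L_{C_0}) < h(X)$. Marking each letter at which an occurrence of $s$ begins is a conjugacy, after which $C_0$ is a marked code. By Lemma~\ref{period}, the period $p$ is the gcd of its lengths.

Since $h(X) > 0$, there are distinct $c, d \in C_0$. Recode again, placing a new mark at the start of each code word which is preceded by $cc$, and from now on regard only these letters as marked. The image is $X_C$, where $C$ consists of the words running from one new mark to just before the next. Points of $L_C$ have no new mark, so $h(L_C) < h(X_C)$.

Choose a finite $F \subseteq C_0$ which contains $c$ and whose lengths have gcd $p$, and put $G = \{dd\} \cup \{dvd : v \in F\}$. The lengths in $G$ have gcd $p$, and $dd$ and $dcd$ generate a free monoid. So there is a positive multiple $n_1$ of $p$ such that $G^*$ has at least $q$ words of each length $l \geq n_1$ divisible by $p$. Set $n_0 = n_1 + 2|d| + 2|c|$. Given $n > n_0$ divisible by $p$, write $n = 2j|d| + l + 2|c|$ with $n_1 \leq l < n_1 + 2|d|$. For each $v \in G^*$ of length $l$, the word $d^{2j} v cc$, with its first letter marked, belongs to $C$. We take $\rho = ddd\ldots$, with its first letter marked.
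\end{proof}

\begin{remark}
Suppose that two marked codes have equally many words of each length. Any length-preserving bijection between them is an isomorphism of their Markov chains, and the matched pairs generate a common extension. Refining two loop graphs until their loops can be matched is the method of \cite{BBG}, and we use this idea too. However, an arbitrary matching may collapse a limit set $L_C$ of positive entropy to a point. We must match words so that even a \emph{subword} of one determines the corresponding subword of the other, up to boundedly many possibilities.
\end{remark}

\section{Proofs}\label{proofs}

We start with the invariants.

\begin{lemma}\label{invariants}
Almost conjugate subshifts have the same entropy and period, and if one is entropy minimal then so is the other.
\end{lemma}

\begin{proof}
Let $\pi \colon Z \to X$ be bounded-to-one and almost invertible, with $Z$ transitive. Clearly $\pi(D(Z)) \subseteq D(X)$. A subshift of $Z$ which maps onto $X$ must therefore contain $D(Z)$, and so equals $Z$. Thus images and preimages of proper subshifts are proper. This gives the claims about entropy and entropy minimality.

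If $\pi(z) \in D(X)$, the forward and backward limit sets of $z$ map onto $X$, so $z \in D(Z)$. Hence $D(Z) = \pi^{-1}(D(X))$. As $\pi$ is a closed map, it restricts to a homeomorphism $D(Z) \to D(X)$, and the periods agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{aux1}]
One implication is in Lemma~\ref{normal}. For the other, let $X = X_C$ with $\ln \lambda = h(X) > h(L_C)$. Then $X$ is transitive and $h(X) > 0$.

To find a synchronizing word we adapt an argument of Bertrand \cite{bertrand}. Since $X \neq L_C$, some $u \in \cL(X)$ occurs inside no code word. For words $v, w$, let $I(v,w)$ be the set of factorizations $u = u'u''$ for which $vu'$ is a suffix, and $u''w$ a prefix, of some element of $C^*$. This set is nonempty exactly when $vuw \in \cL(X)$, and it can only shrink when $v$ is extended to the left or $w$ to the right. Choose $v, w$ for which it is nonempty and as small as possible. If $v'vuw$ and $vuww'$ lie in $\cL(X)$, then
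\[
I(v'v, ww') = I(v'v, w) \cap I(v, ww') = I(v,w) \neq \varnothing.
\]
So $vuw$ is synchronizing.

Now let $Y$ be a proper subshift, and choose $s \in C^* \setminus \cL(Y)$. Write $\omega(V) = \sum_{v \in V} \lambda^{-|v|}$, and let $V$ be a finite subset of $C^* \cap \cL(Y)$. A word can be written as $v_1 s \cdots v_j s$ with all $v_l \in V$ in at most $|s|^j$ ways: once the start of $v_l$ is known, the next occurrence of $s$ leaves at most $|s|$ possibilities for its end. The number of words of length $n$ in $C^*$ is supermultiplicative, hence at most $\lambda^n$. It follows that $(\omega(V) \lambda^{-|s|}/|s|)^j = O(j)$, and so $\omega(V) \leq |s| \lambda^{|s|}$.

Every word of $Y$ is a word of $C^* \cap \cL(Y)$ with a possibly empty subword of a code word on each side. By (\ref{decay}), $\omega(\cL(Y)) < \infty$. Thus $|\cL_n(Y)| < \lambda^n$ for some $n$, and $h(Y) < h(X)$.
\end{proof}

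Most of this section is devoted to Theorem~\ref{aux2}, and we first describe the idea. We place a copy of one large tree, the backbone, among the nodes of each of two marked codes. At each vertex of the backbone we match most of the nodes which leave it with nodes of the same length on the other side. The unmatched nodes are handed to the children of the vertex, in such a way that the two sides hand over exactly the same weight. A long unmatched node then travels down the backbone along a path which spells out its letters, and it is matched when this path catches up with its length. This spelling is what bounds the fibers.

\medskip
\noindent\textbf{Setting.}
For now, assume that the common period is $1$, and let $\ln \lambda$ be the common entropy. By Theorem~\ref{aux1} and Lemma~\ref{normal} with $q = \lceil \lambda \rceil + 3$, we may take $X^i = X_{C^i}$ for marked codes $C^i$, with sequences $\rho^i$ and a common $n_0$. For $n > n_0$, fix a set $R^i_n$ of $q$ words of $C^i$ of length $n$ which agree with $\rho^i$ in their first $n - n_0$ letters. We call $i \in \{1,2\}$ a \textbf{side}.

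The \textbf{weight} of a set of words is $\omega(V) = \sum_{v \in V} \lambda^{-|v|}$. By Theorem~\ref{pavthm}, $\omega(C^i) = 1$, and by (\ref{decay}), $m_i = \sum_{w \in C^i} |w| \lambda^{-|w|}$ is finite. Let $\lambda^n u^i_n$ be the number of nodes of length $n$ on side $i$. Then $u^i_n \leq 1$, and $u^i_n \to 1/m_i$ by the renewal theorem (\cite{feller}, Chapter XIII).

Put $W_n = W_n(C^1) \cup W_n(C^2)$ and $\epsilon_n = |W_n| \lambda^{-n}$, so that $\epsilon_0 = 1$ and $\epsilon_n$ decays exponentially. Define
\[
\Gamma = \sum_{n \geq 0} \epsilon_n, \qquad \gamma = \frac{1}{4 \max(m_1, m_2)}, \qquad \delta = \frac{\gamma}{4\Gamma}, \qquad \eta = \frac{\gamma \delta}{5 \Gamma},
\]
and choose $r \geq 2$ so large that
\begin{equation}\label{rchoice}
\frac{1}{r} \sum_{l = 0}^{r-1} \Big| u^i_l - \frac{1}{m_i} \Big| \leq \frac{\gamma \eta}{2} \quad (i = 1,2), \qquad \frac{1}{r} \sum_{l \geq 0} l \epsilon_l \leq \eta \Gamma.
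\end{equation}
Finally, let $k$ be a large integer. All terms $o(\cdot)$ refer to $k \to \infty$, uniformly over the choices made below.

Let $N = \lfloor \gamma \lambda^k \rfloor$ and $B = \{1, \ldots, N\}$. On each side choose a code word $a^i$ of length $k$, and $N$ other distinct nodes $b^i$ of length $k$, indexed by $b \in B$. The $b^i$ are the \textbf{backbone words}. A \textbf{position} is a finite word $t = t_1 \cdots t_j$ over $B$. We write $t^i = t_1^i \cdots t_j^i$ and $\omega_t = \lambda^{jk} \omega$. Since $|W_k| = o(N)$, there are injections $\sn, \so \colon W_k \to B$ with disjoint images.

\medskip
\noindent\textbf{The construction.}
By induction on $j$, we give each position $t$ of length $j$ two disjoint sets $\New^i_t$, $\Old^i_t$ of nodes on each side, called \textbf{packets}. They satisfy the following conditions.

\begin{itemize}
\item[(P1)] The weight $I_t = \omega_t(\New^i_t \cup \Old^i_t)$ does not depend on $i$, and $I_t \leq \gamma$.
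\item[(P2)] Each word in a packet consists of a \textbf{head} of length $(j+1)k$, followed by a nonempty suffix of a code word, its \textbf{tail}.
\item[(P3)] Call a word \textbf{long} if its tail is longer than $k/2$. The long words of any one packet have at most $\delta \lambda^k$ different heads.
\end{itemize}

A word in a packet is \textbf{due} if its tail has length at most $k$. Words which are not due are long. By (P2) and (P3),
\begin{equation}\label{longweight}
\omega_t(\textrm{long words of a packet at } t) \leq \delta \sum_{n > k/2} \epsilon_n = o(1).
\end{equation}
The packets at the empty position are empty. Given the packets at $t$, the following four steps create some pairs of nodes and define the packets at all positions $tb$. The \textbf{relative length} of a word is its length minus $jk$.

\smallskip
\noindent\emph{Step 1: stopping.}
Put $\xi = 1 - \gamma - I_t - \eta \in [1/4, 1]$. On side $i$, declare $t^i$ \textbf{live}. For $n = 1, \ldots, 2k$ in turn, consider the nodes of relative length $n$ of the form $vw$, with $v$ live and $w \in C^i$. We \textbf{stop} the following ones and declare the others live:

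\begin{itemize}
\item for $n = k$, the nodes $t^i a^i$ and $t^i b^i$, $b \in B$;
\item for $k < n \leq 2k$, one node, called a \textbf{payment}, for each due word of relative length $n$ in the two packets of the other side;
\item for $2k - r < n \leq 2k$, another $\lfloor \xi \lambda^n / r \rfloor$ nodes.
\end{itemize}

We must check that there are always enough nodes. Drop the index $i$, and let $\lambda^n d_n$ be the number of nodes to be stopped at relative length $n$. As long as the procedure can be carried out, the number left live at relative length $n$ is $\lambda^n \theta_n$, where
\[
\theta_n = u_n - \sum_{l \leq n} d_l u_{n-l}.
\]
This does not depend on which nodes were stopped, so it suffices to show $\theta_n \geq 0$. We claim that
\begin{equation}\label{live}
\theta_n \geq \gamma \eta \quad (k \leq n \leq 2k), \qquad \theta_{2k-l} \leq 2\eta + l/r \quad (0 \leq l \leq 2k).
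\end{equation}
We have $d_k = \gamma + o(1)$. By (P1) and (\ref{longweight}), the payments contribute $I_t - o(1)$ to $\sum d_l$, and only $o(1)$ of this comes from $l > 3k/2$. For $k \leq n \leq 2k - r$, we get $\theta_n \geq 4\gamma - \gamma - I_t - o(1) \geq \gamma$. For $0 \leq l < r$, we get
\[
\theta_{2k-l} = \frac{1 - \gamma - I_t}{m} - \frac{\xi}{r} \sum_{n=0}^{r-l-1} u_n + o(1),
\]
which by (\ref{rchoice}) is within $\gamma \eta$ of $(\eta + \xi l / r)/m$. Since $4\gamma \leq 1/m \leq 1$, both bounds in (\ref{live}) follow for these $l$. The upper bound is trivial for $l \geq r$.

\smallskip
\noindent\emph{Step 2: pairing.}
Pair $t^1 a^1$ with $t^2 a^2$. Pair each due word with its payment. For each $n \in (2k-r, 2k]$, pair the $\lfloor \xi \lambda^n / r \rfloor$ further stopped nodes on side $1$ bijectively with those on side $2$.

Let $\Lambda^i$ be the set of \textbf{leftover} nodes, those $vw$ with $v$ live, $w \in C^i$, and relative length greater than $2k$. They have the form (P2) required at the positions $tb$, and we use the terms head, tail and long for them in that sense. The stopped and leftover nodes together form a prefix-free set of $\omega_t$-weight $1$, since this set arises from $\{t^i\}$ by finitely many replacements of a node $v$ by $vC^i$. Therefore
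\[
\omega_t(\Lambda^i) = 1 - \sum_l d_l = \eta + o(1).
\]
The head of a leftover node is a live node followed by a possibly empty prefix of a code word. By (\ref{live}) and (\ref{rchoice}), the number of heads in $\Lambda^i$ is at most
\begin{equation}\label{heads}
\lambda^{2k} \sum_{l=0}^{2k} \theta_{2k-l} \, \epsilon_l \leq 3 \eta \Gamma \lambda^{2k}.
\end{equation}

\smallskip
\noindent\emph{Step 3: forwarding.}
Consider a word in a packet at $t$ which is not due, and let $v \in W_k$ be the first $k$ letters of its tail. Place the word in $\Old^i_{t\sn(v)}$ if it came from $\New^i_t$, and in $\Old^i_{t\so(v)}$ if it came from $\Old^i_t$. This defines all the packets $\Old^i_{tb}$, most of which are empty. Each comes from one packet and one $v$, so it satisfies (P2) and has at most $\delta \lambda^k$ heads. In particular (P3) holds, and
\[
\varphi^i_b := \omega_t(\Old^i_{tb}) \leq \delta \Gamma \lambda^{-k}.
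\]
By (\ref{longweight}), $\sum_b \varphi^i_b = o(1)$.

\smallskip
\noindent\emph{Step 4: balancing.}
Each side began with $\omega_t$-weight $1 + I_t$, and the two sides have spent equal weights on pairs and on the nodes $t^i b^i$. Hence $Q = \omega_t(\Lambda^i) + \sum_b \varphi^i_b$ does not depend on $i$. Put
\[
Q' = Q - \sum_b (\varphi^1_b + \varphi^2_b) = \eta + o(1), \qquad \tau^i_b = \varphi^{3-i}_b + Q'/N.
\]
Then $\sum_b \tau^i_b = \omega_t(\Lambda^i)$. We will partition $\Lambda^i$ into packets $\New^i_{tb}$ which satisfy (P3) and have $\omega_t$-weight exactly $\tau^i_b$. This gives (P1), because on both sides
\[
I_{tb} = \lambda^k (\varphi^1_b + \varphi^2_b + Q'/N) \leq 2 \delta \Gamma + \eta/\gamma + o(1) \leq \gamma.
\]

Fix $i$, and refer to $\New^i_{tb}$ as bin $b$. Assign each head in $\Lambda^i$ to a bin, so that no bin is assigned more than $3 \eta \Gamma \lambda^{2k}/N + 2$ heads. By (\ref{heads}) this is possible, even if the bin of one head is prescribed.

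By (\ref{live}), we can choose distinct live nodes $s_1, \ldots, s_{N-1}$ of relative length $2k - n_0$. \textbf{Purse} $b$ consists of the leftover nodes $s_b w$ with $w \in R^i_n$, $n > n_0$. It has $q$ words with each positive tail length, and we call $\lceil \lambda \rceil$ of them \textbf{coins}. The coins of a purse have total $\omega_t$-weight $O(\lambda^{-2k})$. By greedy expansion in base $\lambda$, every number in $[0, \lambda^{-2k})$ is the $\omega_t$-weight of a set of these coins. All long words of purse $b$ have the same head, which is a prefix of $s_b \rho^i$.

We first place the long words other than coins, as follows.

\begin{itemize}
\item A long word belonging to no purse goes to the bin assigned to its head.
\item For each tail length greater than $k/2$, the three words of purse $b$ which are not coins go to bin $b$, to bin $b+1$, and to the bin assigned to their head.
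\end{itemize}

The coins of purse $b$ will go only to bins $b$ and $b+1$. So the long words in a bin will have at most $3 \eta \Gamma \lambda^{2k}/N + 4 = (3\delta/5 + o(1)) \lambda^k$ heads, which gives (P3). As in (\ref{longweight}), the words placed so far have $\omega_t$-weight $o(\lambda^{-k})$ in each bin. Since $\tau^i_b \geq (\eta/\gamma + o(1)) \lambda^{-k}$, every bin is still at least $\eta \lambda^{-k}$ below its target. There remain the coins and finitely many other words, each of $\omega_t$-weight less than $\lambda^{-2k}$.

Fill the bins $b = 1, \ldots, N-1$ in order. Bin $b$ first receives the unused coins of purse $b-1$, if $b > 1$; these fit. Next, add remaining words other than coins, one at a time, until its deficit lies in $[0, \lambda^{-2k})$. Such words cannot run out before then: the total deficit always equals the unplaced weight, and the later bins lack at least $(N-b) \eta \lambda^{-k}$, which exceeds the weight of the coins in the $N - b$ remaining purses. Now complete bin $b$ exactly with coins from purse $b$. Finally, bin $N$ receives everything that remains, and meets its target because $\sum_b \tau^i_b = \omega_t(\Lambda^i)$. This completes the induction.

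\medskip
\noindent\textbf{The common extension.}
Let $E$ be the set of all pairs $e = (e^1, e^2)$ created at all positions, which we call \textbf{loops}, and let $E^i$ be the set of their $i$th coordinates. As $|e^1| = |e^2|$, a loop is a word over the product alphabet. We attach a \textbf{flag} to its first letter, which makes $E$ a marked code. Let $Z = X_E$, and let $\pi^i \colon Z \to X^i$ be the coordinate projections.

\begin{lemma}\label{complete}
The set $E^i$ is prefix-free, each of its words belongs to only one loop, and $\pi^i$ is onto.
\end{lemma}

\begin{proof}
Fix $j$, and list the following nodes on side $i$: those paired at positions shorter than $j$, the nodes $t^i$ with $|t| = j$, and the words in the packets at these $t$. In passing from $j$ to $j+1$, each $t^i$ is replaced by a prefix-free set of its extensions with the same weight, and all other nodes stay on the list. By induction, the list has no repetitions, is prefix-free, and has weight $1$. Its unpaired members have weight at most $(1+\gamma) N^j \lambda^{-jk} \leq 2 \gamma^j$. This proves the first two claims and shows that $\omega(E^i) = 1$.

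Choose an infinite sequence of words $w \in C^i$ independently, with probabilities $\lambda^{-|w|}$. Almost surely it begins with a word of $E^i$, and so, by repetition, it is almost surely a concatenation of such words. Any given node begins the sequence with positive probability, and therefore occurs in $\pi^i(Z)$.
\end{proof}

Next we record the shape of a loop $e$ created at $t = t_1 \cdots t_j$. We call $e$ \textbf{delayed} if it consists of a due word and its payment, and \textbf{direct} otherwise. For a delayed loop, the side of the due word is the \textbf{carrier}, and $j_0 < j$ denotes the length of the position at which that word was left over. For a direct loop there is no carrier, and we put $j_0 = j$. Cut $e$ into consecutive \textbf{blocks} of length $k$, numbered from $1$; the last may be shorter. Put $j_i = j_0$ if side $i$ is the carrier, and $j_i = j$ otherwise. The construction shows the following.

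\begin{itemize}
\item[(E1)] $(j+1)k \leq |e| \leq (j+2)k$.
\item[(E2)] For $\ell \leq j_i$, block $\ell$ of $e^i$ is $t_\ell^i$, and it is followed by a marked letter. Block $j_i + 1$ is not a backbone word followed by a marked letter. There is no marked letter in $e^i$ after its first $(j_i + 2)k + 1$ letters.
\item[(E3)] If $e$ is delayed and $v_\ell$ is block $\ell$ on the carrier side, then $t_\ell = \so(v_{\ell+1})$ for $j_0 + 3 \leq \ell \leq j$, and $t_{j_0+2} = \sn(v_{j_0+3})$ if $j_0 + 2 \leq j$.
\end{itemize}

\begin{lemma}\label{bounded}
There is $M$ such that every word of $X^i$ is the image of at most $M$ words of $Z$.
\end{lemma}

\begin{proof}
By symmetry let $i = 1$, and fix a word $x$. We first bound the number of $y$ for which $(x,y)$ occurs, in some window, inside a single loop $e$. At the cost of a factor $3k$, fix the alignment of the blocks with the window, and fix whether $e$ is direct, has carrier $1$, or has carrier $2$. Call the end of block $j_0$ the \textbf{turn}. At the cost of another factor $3$, fix whether the turn is at most $5k$ to the right of the left end of the window, at most $5k$ to the left of its right end, or neither. (The first two cases include turns outside the window.)

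In the last case $x$ determines the turn. Indeed, $e$ is then delayed, by (E1). If its carrier is $1$, apply (E2). If its carrier is $2$, consider the blocks in the window which end at least $2k$ before its right end. Their indices are at most $j$, so $x$ reveals their letters $t_\ell$. By (E3), block $j_0 + 2$ is the last of them whose letter is not in the image of $\so$.

Now consider a block in the window which is more than $8k$ from its ends and, in the last case, from the turn. Its index satisfies either $\ell \leq j_0$ or $j_0 + 4 \leq \ell \leq j$, and we know which. If $\ell \leq j_0$, this block of $y$ is determined by the same block of $x$. Otherwise, by (E3) and the injectivity of $\so$, it is determined by the next block of $x$ (carrier $1$) or by the previous one (carrier $2$). Only $O(k)$ letters of $y$ remain undetermined. So the number of $y$ is at most a constant $M_0$, independent of $x$.

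Now let $z$ be any word of $Z$ over $x$, viewed inside a concatenation of loops. At most $M_0$ such $z$ have no flag. Otherwise, let $P$ be the location of the first flag, and let $e$ be the loop ending just before it. Let $P_0$ be the location where block $j_1 + 1$ of $e$ begins, or the start of $z$ if that is later. By (E2), $P_0$ is either the start of $z$ or is determined by $x$ and the alignment of the blocks. Again by (E2), either $P_0 \leq P \leq P_0 + 2k$, or $P$ is the location of the first marked letter of $x$ after $P_0 + 2k$. Hence there are at most $(k+1)(2k+2)$ possibilities for $P$.

By Lemma~\ref{complete}, $x$ and $P$ determine all later flags and the loops between them. There are at most $M_0$ possibilities for each of the two end pieces. So we may take $M = M_0 + (k+1)(2k+2) M_0^2$.
\end{proof}

\begin{lemma}\label{magic}
Every word of $Z$ over $(a^i)^5$ has a flag at the start of the fifth copy of $a^i$.
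\end{lemma}

\begin{proof}
The code word $a^i$ has length $k$ and is not a backbone word, so it is not among the code words which make up a backbone word. By (E2), at most three of the code words making up any $e^i$ equal $a^i$. So the second, third or fourth copy begins with a flag. Since $a^i \in E^i$, from the empty position, and $E^i$ is prefix-free, each later copy does too.
\end{proof}

\begin{lemma}\label{speclem}
If $X^1$ and $X^2$ have specification, the construction can be carried out so that $Z$ has specification.
\end{lemma}

\begin{proof}
Let $g$ be a specification constant for both subshifts, and take $k > g$. Connecting words to marked letters gives two facts on each side.

\begin{itemize}
\item[(S1)] Each nonempty prefix $u$ of a code word is a prefix of a code word of length at most $|u| + g$.
\item[(S2)] For each nonempty suffix $v$ of a code word, there is a word $c'$ of length $k$ such that $c'v$ is a node.
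\end{itemize}

We will arrange that, for some constant $g'$, every nonempty prefix $z$ of a loop is a prefix of a loop of length at most $|z| + g'$, and likewise for proper suffixes. Then every word of $Z$ extends to a concatenation of loops by adding boundedly many letters on each side. (For a word inside one loop, apply the first property and then the second.) Loops of lengths $2k - 1$ and $2k$ are created at the empty position, so there are concatenations of every large length. Specification follows.

\smallskip
\noindent\emph{Prefixes.} Let $z$ be a prefix of a loop $e$ created at $t$. If $|z| \leq j_0 k$, use the loop $(t'^1 a^1, t'^2 a^2)$, where $t'$ is the prefix of $t$ of length $\lceil |z|/k \rceil$. If $|e| \leq |z| + 3k + n_0$, use $e$ itself. Otherwise $e$ is delayed, say with carrier $i$. Let $u$ be the prefix of $e^i$ of length $|z| + 3k$, and consider the bin into which $e^i$ was put when it was left over. Any word of that bin which begins with $u$ is forwarded along the same letters as $e^i$, at least as far as the letter with index $\lceil |z|/k \rceil$. Its loop therefore begins with $z$. It suffices to find such a word of length at most $|u| + n_0 + g$. Note that $u$ contains the head of $e^i$ and more than $k$ letters of its tail.

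Suppose first that $u$ is a prefix of some $s_b \rho^i$. Then $e^i$ has the same head as the long words of purse $b$, and its bin is $b$, $b+1$, or the bin assigned to that head. Each of these bins contains a word of purse $b$ of length $|u| + n_0$, and that word begins with $u$.

Otherwise, no word which begins with $u$ and has length at least $|u| + n_0$ belongs to a purse. Take the first $|u| + n_0$ letters of $e^i$ and complete the last code word by (S1). The result and $e^i$ are long leftover nodes which have the same head and belong to no purse. So they lie in the same bin.

\smallskip
\noindent\emph{Additional rules.} For suffixes, we make every possible ending of a loop available throughout some subtree of the backbone. Call a node on side $i$ \textbf{free} if it is longer than $k$ and extends neither $a^i$ nor a backbone word. This depends only on its first $k+1$ letters. A \textbf{pattern} is one of the following:

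\begin{itemize}
\item a pair $(s^1, s^2)$ of free nodes with a common length in $(2k - r, 2k]$;
\item a tuple $(i, H, b, K, v, s)$, where $H$ is the first $2k$ letters of a free node on side $i$, $b \in B$, $K \in \{\New, \Old\}$, $v$ is a word with $1 \leq |v| \leq k$, and $s$ is a free node of length $k + |v|$ on side $3 - i$.
\end{itemize}

There are finitely many patterns, so for some $J$ there is a surjection from $B^J$ onto them. At a position $t$ of length at least $J$, we obey the pattern selected by the first $J$ letters of $t$.

For a pattern of the first kind, we make $(t^1 s^1, t^2 s^2)$ one of the direct loops. For a pattern of the second kind, we do two things. First, we stop no node of relative length greater than $k$ which is a prefix of $t^i H$, we use no such node as an $s_{b'}$, and we put all leftover nodes with head $t^i H$ into bin $b$, to which this head is assigned. Second, suppose that $K^i_t$ contains a due word with tail $v$ which was left over at some position $t'$ with head $t'^i H$. Then we use $t^{3-i} s$ as its payment. There is at most one such word, since by (E3), $t$ and $K$ determine $t'$ and the intervening blocks.

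These rules can be followed. On each side they require at most one node of each relative length in $(k, 2k]$ to stay live, which (\ref{live}) allows, and at most one particular node to be among those stopped. The prescribed head adds $\omega_t$-weight at most $\Gamma \lambda^{-2k}$ to one bin, which does not affect Step 4 or the argument for prefixes.

\smallskip
\noindent\emph{Suffixes.} Let $z$ be a proper suffix of $e$ which begins in block $\ell$. Suppose first that $\ell \leq j_0 + 3$. Let $\alpha \in B^J$ select the pattern of $e$. For a direct loop, this is the pair following $(t^1, t^2)$; if that pair is $(a^1, a^2)$, any $\alpha$ will do. For a delayed loop, it consists of the carrier, blocks $j_0 + 1$ and $j_0 + 2$ on the carrier side, the letter $t_{j_0+1}$, the kind of packet and the tail of the due word, and the part of the payment following $t^{3-i}$. Replace the first $\min(\ell - 1, j_0)$ blocks of $e$ by $(\alpha^1, \alpha^2)$. By the rules, the result is a loop. It ends with $z$ and has length at most $|z| + (J+3)k$.

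Now suppose that $\ell \geq j_0 + 4$. Then $e$ is delayed, say with carrier $i$, due tail $v$ and payment $t^{3-i} s$. Let $\bar v$ be the part of $e^i$ from block $\ell - 1$ onward. It is a suffix of a code word and is longer than $k$. Choose a node $c$ of length $k$ other than $a^i$ and the backbone words, and choose $c'$ for $\bar v$ by (S2). Let $\alpha$ select the pattern $(i, cc', 1, \Old, v, s)$. Then $\alpha^i c c' \bar v$ is left over at $\alpha$ and is eventually paid with the ending $s$. By (E3), its loop from block $J + 3$ onward coincides with $e$ from block $\ell - 1$ onward. This loop ends with $z$ and has length at most $|z| + (J+4)k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{aux2}]
Suppose first that the period is $1$. By Lemma~\ref{period}, this is always so under specification. Lemmas~\ref{complete} and \ref{bounded} show that the $\pi^i$ are factor codes with the stated bound. In particular they are at most $M$-to-one, and $h(Z) = \ln \lambda$.

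A doubly transitive point of $X^i$ contains $(a^i)^5$ infinitely often on both sides. By Lemma~\ref{magic}, all its preimages have flags at the corresponding places, and by Lemma~\ref{complete} they agree in between. So $\pi^i$ is almost invertible. Points of $L_E$ have no flags, so $\pi^1(L_E)$ omits $(a^1)^5$. Since $X^1$ is entropy minimal, $h(L_E) < h(Z)$. Lemma~\ref{speclem} gives the last assertion of the theorem.

If the period is $p > 1$, apply Lemma~\ref{normal} with $q = \lceil \lambda^p \rceil + 3$, and regard code words as words in the alphabet of strings of length $p$. The construction and Lemmas~\ref{complete}--\ref{magic} used only that the codes are marked, have weight $1$, satisfy (\ref{decay}), and contain the sets $R^i_n$. All of this now holds with $\lambda^p$ in place of $\lambda$. Read the resulting loops in the original letters, and let $Z = X_E$. For one of $p$ alignments, any word of $Z$ extends by fewer than $2p$ letters to a word in the larger alphabet. So Lemma~\ref{bounded} holds with a larger constant, and the rest of the argument is unchanged.
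\end{proof}

The main theorems now follow quickly.

\begin{proof}[Proof of Theorem~\ref{specthm}]
Equality of entropies is clearly necessary. A subshift with specification and zero entropy is a single point, so assume that the common entropy is positive. A subshift with specification is synchronized \cite{bertrand}. It is entropy minimal, because its measure of maximal entropy is unique and fully supported \cite{bowen}. By Theorem~\ref{aux1} it has an entropy gap. Its period is $1$, so Theorem~\ref{aux2} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gapthm}]
The statement on almost conjugacy follows from Lemma~\ref{invariants} and Theorem~\ref{aux2}. Equal entropy is necessary for finite equivalence. For sufficiency, it is enough to show that if $X$ has an entropy gap and period $p$, and $P$ is a multiple of $p$, then $X$ is a bounded-to-one factor of a subshift with an entropy gap and period $P$.

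We may take $X = X_C$ with $C$ marked. Let $\tilde C$ consist of the nonempty nodes of length divisible by $P$ which extend no other such node. Label their letters $0, 1, 2, \ldots$ modulo $P$, and regard only marked letters with label $0$ as marked. Then $\tilde C$ is a marked code, and erasing labels is an at most $P$-to-one factor code $X_{\tilde C} \to X$. Every large multiple of $p$ is the length of a node, so $X_{\tilde C}$ has period $P$.

Choose a nonempty node $v$ with $|v| \equiv p \pmod P$. In any labeled occurrence of $v^P$, some copy of $v$ begins with label $0$. So the image of $L_{\tilde C}$ omits $v^P$, and $h(L_{\tilde C}) < h(X)$ by entropy minimality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharpthm}]
If $X_C$ is almost conjugate to a subshift with an entropy gap, then it is entropy minimal and has positive entropy, by Theorem~\ref{aux1} and Lemma~\ref{invariants}. This proves the first statement. The second is proved in Example~\ref{sharpex}.
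\end{proof}

\section{Examples}\label{examples}

Our first example completes the proof of Theorem~\ref{sharpthm}. It also shows that deleting finitely many code words can destroy the classification.

\begin{example}\label{sharpex}
For irrational $\alpha$, let $K_\alpha$ be the product of the full $2$-shift and the Sturmian subshift with rotation number $\alpha$, so that $|\cL_n(K_\alpha)| = (n+1) 2^n$. With two new letters $\ast$ (marked) and $\diamond$, put
\[
C = C(\alpha, m) = \{ \ast\, w \diamond^n \ : \ n \geq m, \ w \in \cL_n(K_\alpha) \}.
\]
The series $f_C$ does not depend on $\alpha$, and the period is $1$. Every invariant measure on $L_C$ is carried by $K_\alpha \cup \{\diamond^\infty\}$, so $h(L_C) = \ln 2$. Moreover
\[
f_C(\ln 2) = \sum_{n \geq m} (n+1) 2^{-n-1},
\]
which is $3/2$, $1$ and $5/8$ for $m = 1$, $2$ and $3$. When $m = 1$, Theorems~\ref{pavthm} and \ref{gapthm} show that all the subshifts $X_{C(\alpha,1)}$ are almost conjugate.

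Let $m \in \{2,3\}$, so that $h(X_C) = \ln 2$. The only measure of maximal entropy on $L_C$ is the product $\mu_\alpha$ of the uniform Bernoulli measure and the Sturmian measure, since Bernoulli and zero entropy systems are disjoint \cite{furstenberg}. Its eigenvalues are the numbers $e^{2 \pi i n \alpha}$, $n \in \zz$. Any other ergodic measure of maximal entropy gives $\ast$ positive measure, and so is a measure of maximal entropy for the loop graph of $C$. By \cite{gurevich} it is a Markov measure, which is mixing because the graph is aperiodic.

Suppose that $Z$ is a common bounded-to-one extension of $X_{C(\alpha,m)}$ and $X_{C(\alpha',m)}$. Lift $\mu_\alpha$ to an ergodic measure $\nu$ on $Z$. Its image $\mu'$ on $X_{C(\alpha',m)}$ is an ergodic measure of maximal entropy. The conditional measures of $\nu$ over $\mu'$ have a constant finite number $n$ of atoms. Take an eigenfunction of $\nu$ with eigenvalue $e^{2 \pi i \alpha}$, and multiply its values over the atoms in each fiber. This gives an eigenfunction of $\mu'$ with eigenvalue $e^{2 \pi i n \alpha}$. Hence $\mu' = \mu_{\alpha'}$ and $n \alpha \in \zz + \zz \alpha'$. Letting $\alpha$ range over an uncountable set which, together with $1$, is rationally independent gives the required families.
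\end{example}

Next we exhibit a representative of each class of period $1$.

\begin{example}
For $\beta > 1$, let $1 = \sum_{n \geq 1} d_n \beta^{-n}$ be the greedy expansion, with $d_1 = \lfloor \beta \rfloor$. Let $Y_\beta$ be the subshift generated by the marked code
\[
C = \{ a 0^{n-1} \ : \ n \geq 1, \ 1 \leq a \leq d_n \}.
\]
Then $L_C \subseteq \{0^\infty\}$ and $f_C(\ln \beta) = 1$, so $Y_\beta$ has an entropy gap, entropy $\ln \beta$, and period $1$. By Theorem~\ref{gapthm}, every subshift with specification and entropy $\ln \beta$ is almost conjugate to $Y_\beta$. For integer $\beta$ this is the full shift. By \cite{lind}, such a subshift is almost conjugate to a mixing shift of finite type exactly when $\beta$ is a Perron number.
\end{example}

We end with some families from the literature which Theorem~\ref{gapthm} covers.

\begin{example}
Transitive sofic shifts are synchronized and entropy minimal \cite{LM}, so those of positive entropy have an entropy gap. So does every $S$-gap shift of positive entropy, since its code $\{1 0^n : n \in S\}$ has $L_C \subseteq \{0^\infty\}$.

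The $\beta$-shift is generated by the words $d_1 \cdots d_{n-1} a$ with $0 \leq a < d_n$, and then $L_C$ is contained in the set of limits of shifts of $d_1 d_2 \ldots$. The $\beta$-shift is entropy minimal, as its measure of maximal entropy is unique and fully supported (see \cite{CT}). It therefore has an entropy gap whenever the expansion of $1$ does not have a dense orbit, and it is then almost conjugate to $Y_\beta$.
\end{example}

\begin{remark}
When the expansion of $1$ has a dense orbit, the $\beta$-shift is not synchronized, and our construction does not apply: the subwords of its code words are too numerous to be spelled out along a backbone. We do not know whether it is almost conjugate to $Y_\beta$ in this case.
\end{remark}

\end{document}
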